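\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[The conformal Lichnerowicz conjecture and special holonomy]
{Proof of the conformal Lichnerowicz conjecture for K\"ahler metrics of arbitrary
signature and for metrics with irreducible special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

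\begin{document}

\begin{abstract}
The conformal group of a metric is called essential if it preserves no metric in the
conformal class. The Lichnerowicz conjecture asserts that a closed manifold with essential
conformal group is conformally flat. For general metrics it is false in every signature
$(p,q)$ with $p,q\ge 2$. We prove it for K\"ahler metrics of arbitrary signature: in real
dimension at least four, the only closed K\"ahler manifold with essential conformal group is,
up to conformal equivalence, $S^2\times S^2$ with the difference of the round metrics. We
also prove the conjecture for locally product metrics and for real parts of holomorphic
metrics. As a consequence, the conformal group of a closed manifold whose holonomy algebra is
irreducible and different from $\mathfrak{so}(p,q)$ is never essential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions and results}

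Let $(M,g)$ be a closed connected pseudo-Riemannian manifold of dimension $N\ge3$ and
signature $(p,q)$, with Levi-Civita connection $\nabla$. Manifolds and tensor fields are of
class $C^\infty$. The \emph{conformal class} $[g]$ consists of the metrics $e^{2u}g$. We write
$\Conf(M,g)$ for the group of all diffeomorphisms preserving $[g]$, and $\Iso(M,g)$ for the
isometry group. The group $\Conf(M,g)$ is \emph{inessential} if it preserves some metric in
$[g]$, and \emph{essential} otherwise.

\begin{ex}\label{ex:model}
Let $h_p$ be the metric of the unit sphere $S^p$. The metric $h_p-h_q$ on $S^p\times S^q$ is
conformally flat, and $\mathrm O(p+1,q+1)$ acts on it conformally without preserving any volume
form. So its conformal group is essential. For $p=q=2$ this metric is K\"ahler with respect
to the complex structure of $\C P^1\times\C P^1$.
\end{ex}

Lichnerowicz conjectured, and Ferrand \cite{Ferrand} and Obata \cite{Obata71} proved, that
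a closed Riemannian manifold with essential conformal group is conformally equivalent to the
round sphere. The pseudo-Riemannian version of the conjecture, which goes back to D'Ambra and
Gromov \cite{DAG}, says that a closed manifold with essential conformal group is
conformally flat. In Lorentzian signature there are strong partial results, see for example
\cite{FM,MP}. For $p,q\ge2$, however, Frances \cite{Frances} constructed counterexamples on
$S^1\times S^{N-1}$. In these signatures the problem is therefore to decide for which metrics
the conjecture survives. It is known to hold for Einstein metrics, by a theorem of Kiosak and
Matveev \cite{KM}.

A \emph{K\"ahler structure} is a metric of any signature together with a parallel
skew-adjoint endomorphism $J$ such that $J^2=-\Id$. If such a metric is indefinite, then
$p,q\ge 2$, so that we are in the range of the counterexamples. Our main result is the
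following.

\begin{thm}[Lichnerowicz conjecture for K\"ahler metrics]\label{thm:kahler}
Let $(M,g,J)$ be a closed connected K\"ahler manifold of arbitrary signature and of real
dimension $2n\ge4$.
\begin{enumerate}
\item If $n\ge3$, then $\Iso(M,g)$ has finite index in $\Conf(M,g)$. In particular,
$\Conf(M,g)$ is inessential and every conformal vector field is Killing.
\item If $n=2$ and $\Conf(M,g)$ is essential, then $(M,g)$ is conformally diffeomorphic to
$(S^2\times S^2,h_2-h_2)$.
\end{enumerate}
\end{thm}

The theorem concerns the whole conformal group and not only its identity component. We assume
neither real analyticity nor geodesic completeness.

For positive definite metrics, the statement on vector fields is a classical theorem of
Lichnerowicz \cite{Lich}, valid for all $n\ge 2$. Conformal classes containing two positive
definite K\"ahler metrics were described by Madani, Moroianu and Pilca \cite{MMP}. The proofs
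of these results use the positivity of the metric. Example~\ref{ex:model} shows that
Lichnerowicz's theorem does fail in signature $(2,2)$. In indefinite signature, Killing fields
of closed K\"ahler manifolds were studied by Derdzinski and Terek \cite{DT}. We are not aware
of an earlier result on essential conformal groups of such manifolds.

Our second result deals with parallel endomorphisms which are self-adjoint. If $I^2=\Id$, the
metric is locally a product. If $I^2=-\Id$, it is the real part of a holomorphic metric.

\begin{thm}[Lichnerowicz conjecture for locally product and holomorphic metrics]
\label{thm:selfadjoint}
Let $(M,g)$ be closed and connected, $N\ge3$, and let $I\neq\pm\Id$ be a parallel
self-adjoint endomorphism with $I^2=\pm\Id$. Then $\Iso(M,g)$ has finite index in
$\Conf(M,g)$, unless $I^2=\Id$ and the universal cover of $(M,g)$ is conformally diffeomorphic
to that of $(S^p\times S^q,h_p-h_q)$.
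\end{thm}

Together with Berger's classification, the two theorems settle the conjecture for all
irreducible special holonomies.

\begin{thm}[Irreducible special holonomy]\label{thm:holonomy}
Let $(M,g)$ be closed and connected, $N\ge3$. If the holonomy algebra of $g$ acts irreducibly
and is different from $\mathfrak{so}(p,q)$, then $\Conf(M,g)$ is inessential.
\end{thm}

We make no claim about metrics with holonomy $\mathfrak{so}(p,q)$. Nor do we treat reducible
holonomy in the absence of an endomorphism as above; for instance, general para-K\"ahler
metrics are not covered.

\subsection{Main idea}

Call a metric \emph{special} if it has a parallel endomorphism of one of the three kinds above.
The conformal group permutes the special metrics in $[g]$. These metrics correspond to certain
solutions of a linear equation of finite type. In projective geometry, studying the group
through the solutions of such an equation is a standard method, see \cite{Matveev,Zeghib}.
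We use it in the following form.

\vspace{1ex}
\noindent{\bf Finiteness principle.} \emph{The special structures in a conformal class form an
open subset of a real algebraic set. Hence, up to scaling, either the class contains only
finitely many special metrics, or one of them can be deformed.}
\vspace{1ex}

So a question about a possibly discrete group becomes a linear question about one function,
the derivative of the conformal factor. We answer it by looking at the points where this
function is extremal, and this can be done in any signature.

K\"ahler metrics of signature $(2,2)$ are not rigid in this sense and need a different
argument. We show that an essential conformal group forces all null geodesics to be closed. The
twistor construction of LeBrun and Mason \cite{LM} then encodes the conformal structure in a
totally real submanifold $P\subset\C P^3$, on which the conformal group acts by projective
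transformations. A rescaling argument shows that this group can be unbounded only if $P$ is the
standard $\R P^3$.

\subsection{Structure of the paper}

The finiteness principle is proved in \S\ref{sec:algebraic}. In \S\ref{sec:deform} we study
deformations and obtain Theorem~\ref{thm:kahler}(1) and Theorem~\ref{thm:selfadjoint}.
Section~\ref{sec:four} is devoted to Theorem~\ref{thm:kahler}(2), and
Theorem~\ref{thm:holonomy} is derived in \S\ref{sec:holonomy}. The statement on totally real
submanifolds is independent of the rest and is proved in the appendix.

\section{Special metrics in a conformal class}\label{sec:algebraic}

We will use two elementary facts. First, a homothety of a closed manifold is an isometry, since
it preserves the total volume. Second, if a subgroup of finite index in $\Conf(M,g)$ preserves
a metric in $[g]$, then $\Conf(M,g)$ is inessential. Indeed, the orbit of this metric is
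finite, and the sum of its elements is invariant.

\subsection{Reduction to a linear equation}

A \emph{special structure} is a pair $(g,I)$ with $\nabla I=0$ of one of the following types.
To each type we attach a weight $w$.
\begin{itemize}
\item[(K)] $I$ is skew-adjoint and $I^2=-\Id$; \ $w=1$.
\item[(C)] $I$ is self-adjoint and $I^2=-\Id$; \ $w=2$.
\item[(P)] $I$ is self-adjoint, $I^2=\Id$ and $I\ne\pm\Id$; \ $w=2$.
\end{itemize}
We fix $(g,I)$ and consider all special structures $(\hat g,\hat I)$ of the same type with
$\hat g=e^{2u}g$ and $\tr\hat I=\tr I$. The pullbacks of $(g,I)$ by conformal transformations
are among them.

For a vector $X$ and a $1$-form $\theta$, define the skew-adjoint endomorphism
$(X\wedge\theta)Y=\theta(Y)X-g(X,Y)\theta^\sharp$. The Levi-Civita connection of $\hat g$ is
$\hat\nabla_X=\nabla_X+\dd u(X)\Id+X\wedge\dd u$. Thus $\hat\nabla\hat I=0$ means that
\begin{equation}\label{eq:parallel}
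\nabla_X\hat I=-[X\wedge\dd u,\hat I].
\end{equation}
We encode the pair $(\hat g,\hat I)$ in the trace-free endomorphism
\begin{equation}\label{eq:defF}
F=e^{-wu}\Bigl(\hat I-\tfrac{\tr \hat I}{N}\,\Id\Bigr).
\end{equation}
The function $Q_F=\tr F^2$ equals $e^{-2wu}$ times a fixed non-zero constant, so $F$ determines
$u$ and $\hat I$. Equation \eqref{eq:parallel} is equivalent to
\begin{equation}\label{eq:F}
\nabla_XF=-w\,\dd u(X)F-[X\wedge\dd u,F],
\end{equation}
or, after eliminating $u$, to
\begin{equation}\label{eq:cubic}
2wQ_F\,\nabla_XF=w\,\dd Q_F(X)\,F+[X\wedge\dd Q_F,F].
\end{equation}

Recall that a $2$-form $\psi$ is a \emph{conformal Killing form} if
\begin{equation}\label{eq:CKY}
(\nabla_X\psi)(Y,Z)=b(X,Y,Z)+g(X,Y)a(Z)-g(X,Z)a(Y)
\end{equation}
for some $3$-form $b$ and $1$-form $a$. A symmetric $2$-tensor $k$ is a \emph{conformal Killing
tensor} if $(\nabla_Xk)(X,X)=g(X,X)a(X)$ for some $1$-form $a$. For $N\ge3$, conformal Killing
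forms and trace-free conformal Killing tensors correspond to parallel sections of linear
connections \cite{BCEG,GS}. Hence they form finite-dimensional spaces, and a solution vanishing
on an open set vanishes identically. Also, $\psi$ solves \eqref{eq:CKY} for $g$ if and only if
$e^{3u}\psi$ solves it for $e^{2u}g$.

\begin{lem}\label{lem:linear}
The tensor $g(F\cdot,\cdot)$ is a conformal Killing form in type {\rm(K)}, and a trace-free
conformal Killing tensor in types {\rm(C)} and {\rm(P)}.
\end{lem}

\begin{proof}
In type (K), equation \eqref{eq:F} is \eqref{eq:CKY} for $\psi=g(F\cdot,\cdot)$, with
$b=-\dd u\wedge\psi$ and $a=\dd u\circ F$. In the other two types it gives
$$
g((\nabla_XF)X,X)=-2\,\dd u(X)g(FX,X)+2g((X\wedge\dd u)X,FX)=-2g(X,X)\,\dd u(FX).\qedhere
$$
\end{proof}

\subsection{The finiteness principle}

Consider a smooth family $(e^{2u_t}g,I_t)$ of special structures with $u_0=0$ and $I_0=I$. We
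call the function $f=\frac{\dd}{\dd t}\big|_{t=0}u_t$ a \emph{deformation} of $(g,I)$. The
structure is \emph{rigid} if all its deformations are constant functions.

\begin{prop}\label{prop:finite}
Suppose that every special structure of the same type as $(g,I)$ whose metric lies in $[g]$ is
rigid. Then $\Iso(M,g)$ has finite index in $\Conf(M,g)$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the finite-dimensional space of all $F$ satisfying the linear equation of
Lemma~\ref{lem:linear}. Let $\mathcal S\subset\mathcal W$ be the set of endomorphisms
\eqref{eq:defF}. Let $\mathcal A\subset\mathcal W$ consist of those $F$ which satisfy
\eqref{eq:cubic} and for which $\Id,F,F^2$ are linearly dependent at every point. These
conditions are polynomial in $F$, so $\mathcal A$ is a real algebraic set. It contains
$\mathcal S$.

We claim that $\mathcal S$ is open in $\mathcal A$. Let $F\in\mathcal A$ be close to
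$F_0\in\mathcal S$. As $M$ is compact, at every point $F$ satisfies a quadratic equation close
to that of $F_0$. So $F$ is semisimple and has two eigenvalues, with the same multiplicities as
those of $F_0$. The condition $\tr F=0$ determines them up to a common factor. Hence $F$ has
the form \eqref{eq:defF} with smooth $u$ and $\hat I$, and \eqref{eq:cubic} says that
$\hat\nabla\hat I=0$. This proves the claim.

A real algebraic set is a finite union of connected analytic submanifolds
\cite[Proposition 2.9.10]{BCR}. Let $\mathcal B\subset\mathcal A$ be one of them, and let
$F_0\in\mathcal B\cap\mathcal S$. A neighbourhood of $F_0$ in $\mathcal B$ lies in
$\mathcal S$, and every curve in this neighbourhood is a family of special structures. By
rigidity, the metrics of such a family are proportional to each other. Therefore, for all
$x,y\in M$,
$$
Q_F(x)\,Q_{F_0}(y)=Q_F(y)\,Q_{F_0}(x)
$$
for $F\in\mathcal B$ near $F_0$. By analyticity this holds on the whole of $\mathcal B$. So all
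points of $\mathcal B\cap\mathcal S$ define the same metric up to a constant factor.

It follows that the orbit of the ray $\R_{>0}\,g$ under $\Conf(M,g)$ is finite. The stabiliser
of this ray consists of homotheties, and so equals $\Iso(M,g)$.
\end{proof}

\section{Deformations. Proof of Theorems \ref{thm:kahler}(1) and \ref{thm:selfadjoint}}
\label{sec:deform}

Throughout this section, $f$ is a deformation of a special structure $(g,I)$, and a dot denotes
the derivative at $t=0$.

\subsection{K\"ahler metrics}

For the conformal factor of a vector field on a positive definite K\"ahler manifold, a
computation related to the next one can be found in \cite{MoPi}.

\begin{prop}\label{prop:K}
A structure of type {\rm(K)} on a closed connected manifold of dimension $2n\ge6$ is rigid.
\end{prop}

\begin{proof}
Let $\omega_t=e^{2u_t}g(I_t\cdot,\cdot)$ be the K\"ahler forms and $\omega=\omega_0$. Then
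$\dot\omega=2f\omega+e$, where $e=g(\dot I\cdot,\cdot)$. Since $\dot I$ anticommutes with $I$,
the form $e$ is of type $(2,0)+(0,2)$. The $(2,1)$-component of $\dd\dot\omega=0$ reads
$$
2\,\partial f\wedge\omega+\bar\partial e^{2,0}=0.
$$
Applying $\bar\partial$, we get $\partial\bar\partial f\wedge\omega=0$. For $n\ge3$, the wedge
product with a non-degenerate $2$-form is injective on $2$-forms. So $f$ is pluriharmonic, and
it is constant by the maximum principle.
\end{proof}

Propositions \ref{prop:finite} and \ref{prop:K} give the first assertion of
Theorem~\ref{thm:kahler}(1). Since $\R$ has no proper subgroups of finite index, every
conformal flow consists of isometries. Theorem~\ref{thm:kahler}(1) is proved.

\subsection{The Hessian of a deformation in types (C) and (P)}

The eigenspaces of $I$ give an orthogonal parallel splitting $T_1\oplus T_2$ of $TM$ in type
(P), and of $TM\otimes\C$ in type (C). Let $n_1\le n_2$ be their ranks, so that $n_2\ge2$. Latin
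indices refer to $T_1$, Greek indices to $T_2$, and indices on a function denote covariant
derivatives. By the symmetries of the curvature tensor, $R(T_1,T_2)=0$, and $R(T_1,T_1)$ and
$R(T_2,T_2)$ act trivially on $T_2$ and $T_1$ respectively.

The computation below is of the same kind as the one for conformal transformations of
Riemannian products in \cite{TM}. Let $\Pi_t$ be the projector onto the first eigenspace of
$I_t$. Differentiating \eqref{eq:parallel}, we get $\nabla_X\dot\Pi=-[X\wedge\dd f,\Pi_0]$. For
the tensor $\psi(Y,Z)=g(\dot\Pi Y,Z)$, where $Y\in T_1$ and $Z\in T_2$, this means
\begin{equation}\label{eq:system}
\nabla_k\psi_{i\alpha}=g_{ki}f_\alpha,\qquad \nabla_\beta\psi_{i\alpha}=-g_{\alpha\beta}f_i.
\end{equation}

\begin{lem}\label{lem:hessian}
Suppose that $f$ is not constant, and put $B_{i\alpha}=f_{i\alpha}$. There are constants $c$ and
$\mu_0$ such that, with $\mu=cf+\mu_0$,
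\begin{equation}\label{eq:hessian}
f_{ik}=\mu g_{ik},\qquad f_{\alpha\beta}=-\mu g_{\alpha\beta},\qquad B=c\,\psi.
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla_k$ and $\nabla_\beta$ commute, \eqref{eq:system} gives
$g_{ki}f_{\alpha\beta}=-g_{\alpha\beta}f_{ik}$. So the first two equations in
\eqref{eq:hessian} hold for some function $\mu$. Differentiating them, we obtain
\begin{equation}\label{eq:B}
\nabla_kB_{i\alpha}=g_{ki}\mu_\alpha,\qquad \nabla_\beta B_{i\alpha}=-g_{\alpha\beta}\mu_i.
\end{equation}
Thus $(B,\mu)$ is another solution of the linear system \eqref{eq:system}.

As $f$ is not constant, $\psi$ does not vanish identically. We first work in a ball where
$\psi\neq0$. Fix $Y\in T_1$, and let $\xi,\eta\in T_2$ be the vectors dual to $\psi(Y,\cdot)$
and $B(Y,\cdot)$. The Ricci identity for the second equation in \eqref{eq:system} reads
\begin{equation}\label{eq:ricci}
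R(Z,W)\xi=g(\eta,W)Z-g(\eta,Z)W,\qquad Z,W\in T_2.
\end{equation}
The left-hand side is orthogonal to $\xi$, hence $\xi\wedge\eta=0$. So
$\psi(Y,\cdot)\wedge B(Y,\cdot)=0$ for all $Y\in T_1$. In the same way,
$\psi(\cdot,Z)\wedge B(\cdot,Z)=0$ for all $Z\in T_2$.

These conditions imply that $B=c\psi$ for a function $c$. Indeed, if $\psi$ has rank at least
two, then the factors of proportionality for two vectors $Y,Y'$ with independent images
coincide, as one sees by considering $Y+Y'$. If $\psi=a\otimes a'$ has rank one, the two
conditions force $B$ to be a multiple of $a\otimes a'$.

Substituting $B=c\psi$ into \eqref{eq:B}, we find
$$
c_k\psi_{i\alpha}=g_{ki}(\mu_\alpha-cf_\alpha),\qquad
c_\beta\psi_{i\alpha}=-g_{\alpha\beta}(\mu_i-cf_i).
$$
For fixed $i$, the left-hand side of the second equation has rank at most one, whereas
$g_{\alpha\beta}$ has rank $n_2\ge2$. So both sides vanish and $c_\beta=0$. If $n_1\ge2$, the
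first equation gives $c_k=0$ in the same way. If $n_1=1$, we are in type (P). The trace of
\eqref{eq:ricci} shows that $(n_2-1)c$ is an eigenvalue of $\Ric|_{T_2}$. The metric is locally
a product, so these eigenvalues are constant along $T_1$, and again $c_k=0$. Thus $c$ is
constant on the ball, and so is $\mu_0=\mu-cf$.

It remains to pass from the ball to $M$. For any solution $(\psi',f')$ of \eqref{eq:system},
put $k(X,X)=\psi'(X_1,X_2)-f'g(X_1,X_1)$, where $X=X_1+X_2$. Then
$(\nabla_Xk)(X,X)=-g(X,X)\,\dd f'(X_1)$, so $k$ is a conformal Killing tensor. Take
$(\psi',f')=(B-c\psi,\mu-cf-\mu_0)$. The trace-free part of $k$ vanishes on the ball and hence
on $M$. Therefore $\psi'=0$ on $M$, and then $f'=0$ by \eqref{eq:system}.
\end{proof}

\subsection{Holomorphic metrics}

\begin{prop}\label{prop:C}
A structure of type {\rm(C)} on a closed connected manifold of dimension $N\geq 4$ is rigid.
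\end{prop}

\begin{proof}
Here $T_2=\overline{T_1}$ and $n_1=n_2=n\ge2$. The parallel complex structure $I$ is integrable,
and $B(Y,\bar Y')$ is the Levi form of $f$. Suppose that $f$ is not constant. If $c=0$, then $f$
is pluriharmonic, which is impossible. So $c\ne0$. Since $f$ is real, \eqref{eq:hessian} shows
that $\mu$, and hence also $c$ and $\mu_0$, are purely imaginary. Adding a real constant to $f$,
we may assume that $\mu=cf$. Changing the sign of $(\psi,f)$ if necessary, we may also assume
that $\max f>0$.

On the bundle $T_1\oplus\C$, consider the connection $D$ and the hermitian form $H$ given by
\begin{align*}
D_X(Y,y)&=\bigl(\nabla_XY+yX_1,\ X(y)+c\,g(X_1,Y)\bigr),\\
H\bigl((Y,y),(Y',y')\bigr)&=B(Y,\bar Y')+\dd f(Y)\,\bar y'+y\,\dd f(\bar Y')+f\,y\bar y'.
\end{align*}
By \eqref{eq:hessian} and \eqref{eq:B}, the covariant derivative in the direction $X_1$ of the
coefficients of $H$ is
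$$
c\,g(X_1,Y)\bigl(\dd f(\bar Y')+f\bar y'\bigr)+y\bigl(B(X_1,\bar Y')+\dd f(X_1)\bar y'\bigr).
$$
This equals $H\bigl((yX_1,c\,g(X_1,Y)),(Y',y')\bigr)$. Together with the conjugate identity, it
shows that $H$ is $D$-parallel. In particular, the signature of $H$ is the same at all points.

At a point where $f$ is minimal, $B\ge0$. Hence the negative index of $H$ is at most one. Now
take a point where $f$ is maximal. There $B\le0$, and the real Hessian
$$
(\nabla\dd f)(Y+\bar Y,Y+\bar Y)=2B(Y,\bar Y)+2\Re\bigl(cf\,g(Y,Y)\bigr)
$$
is negative semi-definite. Suppose that $B(Y,\bar Y)=0$. Then $Y\in\ker B$. Replacing $Y$ by
$e^{i\theta}Y$, we see that $g(Y,Y)=0$. So $Y+\bar Y$ lies in the kernel of the real Hessian,
which means that $cf\,g(Y,\cdot)=0$. Thus $Y=0$, and $B$ is negative definite. The negative
index of $H$ is therefore at least $n\ge2$, a contradiction.
\end{proof}

\subsection{Locally product metrics}

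\begin{prop}\label{prop:P}
Suppose that a structure of type {\rm(P)} on a closed connected manifold is not rigid. Then the
universal cover of $(M,g)$ is homothetic to that of $(S^p\times S^q,h_p-h_q)$.
\end{prop}

\begin{proof}
Let $f$ be a non-constant deformation, and put $g^*=g|_{T_1}-g|_{T_2}$. This is a metric with
Levi-Civita connection $\nabla$. If $c=0$, then $\nabla\dd f=\mu_0g^*$. This form has constant
signature, and it is $\le0$ at a maximum of $f$ and $\ge0$ at a minimum. So $\mu_0=0$, and
$\dd f$ is parallel. Having a zero, it vanishes, contrary to the assumption.

Thus $c\neq0$. As before we may assume that $\mu=cf$ and $\max f>0$. Put $h=-cg^*$. By
\eqref{eq:hessian}, $\nabla\dd f=-fh$ on $T_1$ and on $T_2$. At a maximum point $x_0$ we see that
$h$ is positive definite. By de Rham's theorem, the universal cover of $(M,h)$ is a product
$M_1\times M_2$ of complete simply connected manifolds. On each of the two factors through a
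lift of $x_0$, the function $f$ is a non-zero solution of $\nabla\dd f=-fh$. By Obata's theorem
\cite{Obata62}, a factor of dimension at least two is the unit sphere. A factor of dimension
one is $\R$. Finally, $g=-c^{-1}(h|_{T_1}-h|_{T_2})$.
\end{proof}

Theorem~\ref{thm:selfadjoint} follows from Proposition~\ref{prop:finite}, if we apply
Propositions \ref{prop:C} and \ref{prop:P} to all special structures with metric in $[g]$.

\section{Proof of the Lichnerowicz conjecture for K\"ahler surfaces
(Theorem \ref{thm:kahler}(2))}\label{sec:four}

\subsection{Conventions and scheme of the proof}

In this section $(M,g,J)$ is a closed connected K\"ahler manifold of real dimension four with
essential conformal group. Its K\"ahler form is $\omega=g(J\cdot,\cdot)$ and its canonical
bundle is $K$. Since $S^4$ has no symplectic form, the Ferrand--Obata theorem shows that $g$ has
signature $(2,2)$.

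Choose an orthogonal splitting $TM=T_+\oplus T_-$ into a positive and a negative complex line
bundle. Then $\omega=\omega_+-\omega_-$, where $\omega_\pm$ are the area forms of $T_\pm$ with
their complex orientations. So the orientation defined by $\omega^2$ is opposite to the complex
one. We write $\bar M$ for $M$ with the orientation $\omega^2$. The bundle $\Lambda^+$ of
self-dual $2$-forms on $\bar M$ is spanned by $\omega$ and the real parts of $(2,0)$-forms. It
has signature $(+,-,-)$, and $\omega$ is a positive vector.

The kernel of a non-zero null element of $\Lambda^+$ is a totally null plane, whose bivector is
dual to this element up to a factor. Such planes are called \emph{$\alpha$-planes}, and a surface
all of whose tangent planes are $\alpha$-planes is an \emph{$\alpha$-surface}. Every non-zero
null vector lies in exactly one $\alpha$-plane.

Let $G\subset\Conf(M,g)$ be the subgroup which preserves the orientation and each of the two
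components of the positive cone in $\Lambda^+$. Its index is at most four. Therefore \emph{$G$
preserves no metric in $[g]$}.

In \S\ref{ssec:section} we deduce that $g$ is scalar-flat and that $M$ has a non-zero
anticanonical divisor. In \S\ref{ssec:hirz} and \S\ref{ssec:spheres} we show that all null
geodesics of such a metric are closed. The proof is completed in \S\ref{ssec:twistor} by means
of the twistor space.

\subsection{An anticanonical divisor}\label{ssec:section}

The relation between conformal Killing forms and K\"ahler metrics in dimension four goes back
to Pontecorvo \cite{Pontecorvo}.

\begin{prop}\label{prop:section}
The bundle $K^{-1}$ has a non-zero holomorphic section which vanishes at some point, and the
scalar curvature of $g$ is zero.
\end{prop}

\begin{proof}
Let $\psi_1,\dots,\psi_k$ be a basis of the space $\mathcal W^+$ of conformal Killing forms with
values in $\Lambda^+$. This space contains $\omega$. Suppose that no non-zero element of
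$\mathcal W^+$ has a zero. Then the $\psi_a$ are independent at every point. Their span contains
$\omega$ and is therefore non-degenerate. So we can define the metric
$$
g_{\mathrm{can}}=\bigl|\det\bigl(g(\psi_a,\psi_b)\bigr)\bigr|^{-1/k}\,g.
$$
It does not change if we replace $g$ by $e^{2u}g$ and $\psi_a$ by $e^{3u}\psi_a$, and a change of
basis multiplies it by a constant. Hence $G$ acts on $g_{\mathrm{can}}$ by homotheties, that is,
by isometries. This is a contradiction.

So some non-zero $\psi\in\mathcal W^+$ has a zero. Write $\psi=f\omega+\psi^{2,0}+\psi^{0,2}$ with
a real function $f$. In holomorphic coordinates, \eqref{eq:CKY} gives
\begin{align*}
\nabla_k\psi_{ij}&=b_{kij}=0,\\
\sqrt{-1}\,f_ig_{j\bar k}&=b_{ij\bar k}-g_{i\bar k}a_j,\\
\nabla_{\bar k}\psi_{ij}&=b_{ij\bar k}+g_{i\bar k}a_j-g_{j\bar k}a_i.
\end{align*}
In the first line we used that a surface has no $(3,0)$-forms. Symmetrising the second line in
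$i,j$, we get $a_j=-\sqrt{-1}f_j$. Hence
\begin{equation}\label{eq:psi20}
\nabla_k\psi_{ij}=0,\qquad
\nabla_{\bar k}\psi_{ij}=2\sqrt{-1}\,\bigl(f_ig_{j\bar k}-f_jg_{i\bar k}\bigr).
\end{equation}
The conjugate of the first equation says that the bivector $\sigma$ obtained from $\psi^{0,2}$ by
raising the indices is a holomorphic section of $K^{-1}$. It vanishes at the zero of $\psi$. It
does not vanish identically, since otherwise $f$ would be constant by \eqref{eq:psi20}, and then
$\psi=0$.

Finally, \eqref{eq:psi20} gives
$g^{l\bar k}[\nabla_l,\nabla_{\bar k}]\psi_{ij}=2\sqrt{-1}(f_{ij}-f_{ji})=0$. The curvature of $K$
is given by the Ricci form, so the left-hand side is a non-zero constant times the scalar
curvature times $\psi_{ij}$. The scalar curvature therefore vanishes on the dense set
$\{\sigma\neq0\}$, and so everywhere.
\end{proof}

Thus the Ricci form $\rho$ satisfies $\rho\wedge\omega=0$, and in particular
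\begin{equation}\label{eq:c1omega}
c_1(M,J)\cdot[\omega]=0.
\end{equation}

\subsection{The complex surface}\label{ssec:hirz}

Indefinite K\"ahler surfaces were studied by Petean \cite{Petean}, from whom we take the use of
Seiberg--Witten theory below. The scalar-flat ones were studied by Kamada \cite{Kamada} and by
LeBrun and Mason \cite{LM}. This subsection and the next essentially belong to those papers. We
include proofs in order to have the statements in the form we need.

\begin{lem}\label{lem:hirz}
The surface $(M,J)$ is a $\C P^1$-bundle over $\C P^1$.
\end{lem}

\begin{proof}
In this proof, $b^\pm$ and intersection numbers refer to the complex orientation. Since
$[\omega]^2<0$, we have $b^-\ge1$. Let $D\ne0$ be the divisor of $\sigma$. As $-K$ is effective
and non-trivial, all plurigenera vanish. By the Enriques--Kodaira classification \cite{BHPV},
either $M$ is rational or birationally ruled, or it is of class VII. In the latter case
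$b_1=1$, $b^+=0$, $h^1(\mathcal O_M)=1$ and $K^2=-b_2$.

Suppose that $b^-\ge2$. Then the symplectic manifold $\bar M$ has a non-zero Seiberg--Witten
invariant \cite{Taubes}. By the adjunction inequality \cite{KrMr}, it contains no embedded torus
of positive self-intersection. An irreducible curve of arithmetic genus at most one is
homologous to an embedded torus: smooth the singular point, or attach a trivial handle. So no
such curve on $M$ has negative self-intersection. In particular, $M$ is minimal. Since
$b^-\ge2$, it must be of class VII.

The intersection form is then negative definite and $D^2<0$. So some irreducible component $C$
of $D$ has $C^2<0$. If $C=D$, its arithmetic genus is one by the adjunction formula. Otherwise
$h^2(\mathcal O_M(-C))=h^0(\mathcal O_M(C-D))=0$, and therefore
$h^1(\mathcal O_C)\le h^1(\mathcal O_M)=1$. In both cases we get a contradiction.

Thus $b^-=1$. Since $\bar M$ is almost complex, the number $1-b_1+b^-$ is even, which excludes
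class VII. So $b_2=2$, and $M$ is a $\C P^1$-bundle over a curve of some genus $\gamma$. The class
$c_1(M,J)$ is non-zero on the fibres, and by \eqref{eq:c1omega} it is orthogonal to a negative
class. The intersection form has signature $(1,1)$, so $8(1-\gamma)=c_1(M,J)^2>0$.
\end{proof}

\subsection{All null geodesics are closed}\label{ssec:spheres}

From now on, intersection numbers are taken in $\bar M$. The first Chern class of the symplectic
form $\omega$ is $\kappa=c_1(T_+)-c_1(T_-)$. By \cite{LL,LaMc}, every symplectic form on an
$S^2$-bundle over $S^2$ is a positive K\"ahler form for the complex structure of some Hirzebruch
surface. The anticanonical class of such a surface is effective. Hence
\begin{equation}\label{eq:kappa}
\kappa\cdot[\omega]>0,\qquad\kappa\cdot\kappa=8.
\end{equation}

Let $\pi:Y\to M$ be the circle bundle of all $\Theta\in K$ such that $\omega+\Re\Theta$ is null.
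It is the bundle of $\alpha$-planes. We omit $\pi^*$ from the notation, and write $\Theta$ for
the tautological form on $Y$ and $\eta$ for the connection form. Then
$\dd\Theta=\sqrt{-1}\,\eta\wedge\Theta$ and $\dd\eta=\pm\rho$. Since
$\rho\wedge\omega=\rho\wedge\Theta=0$, the decomposable $3$-form
$$
\nu=\eta\wedge(\omega+\Re\Theta)
$$
is closed. Its kernel is the horizontal lift of the tautological $\alpha$-plane. So it defines a
two-dimensional foliation $\mathcal F$ of $Y$, whose leaves project to $\alpha$-surfaces. In
particular, every $\alpha$-plane is tangent to an $\alpha$-surface, which means that the
self-dual Weyl tensor $W^+$ vanishes.

The form $\omega$ is non-zero on every $\alpha$-plane, because a positive and a null vector of
$\Lambda^+$ are never orthogonal. We orient the leaves by $\omega$. On a totally null plane
$\omega_-=\pm\omega_+$, so on an $\alpha$-plane $\omega=2\omega_+=-2\omega_-$. Thus $T\mathcal F$ is
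isomorphic to $\pi^*T_+$ preserving the orientation, and to $\pi^*T_-$ reversing it.

\begin{prop}\label{prop:spheres}
Every leaf of $\mathcal F$ is a sphere which projects to an embedded sphere in $M$. The image of
every maximal null geodesic is an embedded circle.
\end{prop}

\begin{proof}
The form $\nu$ is an invariant transverse measure for $\mathcal F$. Orient $Y$ by
$\omega\wedge\nu=\eta\wedge\omega^2$. By \eqref{eq:c1omega} and \eqref{eq:kappa}, the Euler
characteristic of this measure is
$$
\int_Ye(T\mathcal F)\wedge\nu=2\pi\,c_1(T_+)\cdot[\omega]=\pi\,\kappa\cdot[\omega]>0.
$$
By a theorem of Connes \cite{Connes}, see also \cite{Candel}, an oriented two-dimensional
foliation of a closed manifold with an invariant transverse measure of positive Euler
characteristic has a spherical leaf.

The union of the spherical leaves is open by Reeb's stability theorem. Let $U$ be one of its
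components. Since $\omega$ is closed, all leaves in $U$ have the same $\omega$-area. The leaves
of $\mathcal F$ have uniformly bounded geometry, so the leaves in $U$ have intrinsic diameters
bounded by some number $d$. Let $z_k\in U$ converge to $z$, and let $\Sigma_k$ and $\Sigma$ be the
leaves through these points. Every point of $\Sigma$ is a limit of points of $\Sigma_k$, and so
is joined to $z$ by a path in $\Sigma$ of length at most $d$. Hence $\Sigma$ is compact. For
large $k$, the sphere $\Sigma_k$ lies in a tubular neighbourhood of $\Sigma$ and covers $\Sigma$.
Being oriented, $\Sigma$ is a sphere. So $U$ is closed, and $U=Y$.

Let $S$ be the immersed symplectic sphere in $M$ obtained by projecting a leaf. Two branches of
$S$ through the same point are tangent to different $\alpha$-planes. These intersect transversally
and positively, since two independent null vectors in the same half of the null cone of
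$\Lambda^+$ have positive product. We have $c_1(T_\pm)\cdot S=\pm2$. So $\kappa\cdot S=4$, and the
normal bundle of $S$ has Euler number $2$. Thus $S\cdot S=2+2\delta$, where $\delta$ is the number
of pairs of intersecting branches. In signature $(1,1)$ we have
$(\kappa\cdot\kappa)(S\cdot S)\le(\kappa\cdot S)^2$, that is, $S\cdot S\le2$. Hence $\delta=0$.

When $W^+=0$, the $\alpha$-surfaces are totally geodesic and their induced connections are
projectively flat \cite{LM}. So each $S$ is projectively equivalent to the round sphere, and its
geodesics are embedded circles. Every null geodesic lies in one of these spheres.
\end{proof}

\subsection{Final step: the twistor space}\label{ssec:twistor}

Let $\mathcal Z\to M$ be the bundle of rays in the closure of that half of the positive cone of
$\Lambda^+$ which contains $\omega$. Its fibres $\mathcal Z_x$ are closed discs, and its boundary
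is $Y$. Since $W^+=0$, the interior of $\mathcal Z$ carries the twistor complex structure. It
depends only on $[g]$, and the fibres are holomorphic discs. We use the following result, which
is stated in \cite{LM} for the opposite orientation.

\begin{thm}[LeBrun--Mason \cite{LM}]\label{thm:LM}
Let $g$ be a smooth metric of signature $(2,2)$ on a closed connected $4$-manifold, with oriented
positive and negative subbundles. Suppose that $W^+=0$ and that all maximal null geodesics are
embedded circles. Then there is a continuous surjection $\Psi:\mathcal Z\to\C P^3$ with the
following properties. The set $P=\Psi(\partial\mathcal Z)$ is a smooth totally real submanifold
diffeomorphic to $\R P^3$. The fibres of $\Psi$ over $P$ are the leaves of $\mathcal F$. The
interior of $\mathcal Z$ is mapped biholomorphically onto $\C P^3\setminus P$.
\end{thm}

By Proposition~\ref{prop:spheres}, the theorem applies to our metric. The group $G$ acts on
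$\mathcal Z$ and preserves $\mathcal F$. So it acts on $\C P^3$ by homeomorphisms which preserve
$P$ and are holomorphic outside $P$. As $P$ has real codimension three, they are holomorphic
everywhere. We obtain a homomorphism $G\to\mathrm{PGL}(4,\C)$.

\begin{lem}\label{lem:unbounded}
The image of $G$ in $\mathrm{PGL}(4,\C)$ is not relatively compact.
\end{lem}

\begin{proof}
Otherwise its closure is a compact Lie group preserving $P$. By continuity, this group preserves
the tangent spaces to the fibres of $\C P^3\setminus P\to M$. The fibres are connected, so the
group acts smoothly on $M$, extending the action of $G$. It preserves some volume form. The
unique metric in $[g]$ with this volume form is $G$-invariant, a contradiction.
\end{proof}

By Proposition~\ref{prop:totallyreal} of the appendix, we may now assume that $P$ is the standard
$\R P^3\subset\C P^3$.

The group $H_2(\C P^3,\R P^3;\Z)$ is infinite cyclic. It is generated by one half of a complex
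line defined over $\R$. The section of $\mathcal Z$ given by $\omega$ is a closed oriented
$4$-manifold disjoint from $P$, and it meets each disc $\Psi(\mathcal Z_x)$ once and
transversally. So each of these discs represents a generator. Its double, obtained by Schwarz
reflection, is therefore a rational curve of degree one. Thus $\Psi(\mathcal Z_x)$ is one half of
a line defined over $\R$, and its boundary is an oriented real line $\Phi(x)\subset\R P^3$.

The open half-lines are the fibres of a submersion of $\C P^3\setminus\R P^3$ onto the
Grassmannian of oriented lines in $\R P^3$. We have shown that this submersion has the same
fibres as $\C P^3\setminus P\to M$. Hence $\Phi$ is a diffeomorphism of $M$ onto the
Grassmannian.

The Grassmannian is $S^2\times S^2$, and the lines through a given point of $\R P^3$ form a totally
null surface for $h_2-h_2$. The leaf of $\mathcal F$ over a point $z\in P$ projects to the
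$\alpha$-surface $\{x\in M: z\in\Phi(x)\}$. Therefore $\Phi$ sends $\alpha$-surfaces to totally null
surfaces, and so null vectors to null vectors. It follows that $\Phi^*(h_2-h_2)=\pm e^{2u}g$.
Interchanging the two spheres if necessary, we get the plus sign. Theorem~\ref{thm:kahler}(2) is
proved.

\begin{rem}
The arguments of this subsection do not need the K\"ahler structure, because any section of the
interior of $\mathcal Z$ can replace $\omega$. So they prove the Lichnerowicz conjecture for all
conformal structures satisfying the assumptions of Theorem~\ref{thm:LM}. By \cite{LM}, these form
an infinite-dimensional family.
\end{rem}

\section{Proof of Theorem \ref{thm:holonomy}}\label{sec:holonomy}

We distinguish three cases.

\emph{The metric is Einstein.} Suppose first that $g$ is definite and $\Conf(M,g)$ is essential.
By the Ferrand--Obata theorem, $g$ is conformally flat. So it has constant curvature, and its
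holonomy algebra is zero or $\mathfrak{so}(N)$. Both are excluded.

If $g$ is indefinite, then $\Conf(M,g)=\Iso(M,g)$ by \cite{KM}. We recall the short argument. If
$\tau^{-2}g$ is also Einstein, then $\nabla\dd\tau=\lambda g$ for some function $\lambda$. The
Ricci identity gives $\lambda=c\tau+c'$ with constants $c,c'$. As $g$ is indefinite, $\lambda$
vanishes at the maximum and at the minimum of $\tau$. So either $\tau$ is constant or $\lambda=0$.
In the second case $\dd\tau$ is parallel and has a zero, so $\tau$ is again constant.

\emph{The Ricci tensor is parallel, but $g$ is not Einstein.} By irreducibility, the minimal
polynomial of the Ricci endomorphism is irreducible over $\R$, and hence quadratic. So a linear
combination of this endomorphism and $\Id$ is a structure of type (C). We apply
Theorem~\ref{thm:selfadjoint}.

\emph{The Ricci tensor is not parallel.} Then $g$ is not locally symmetric, and its holonomy
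algebra is on Berger's list \cite{Berger,Bryant}. All algebras on this list except
$\mathfrak{so}(p,q)$, $\mathfrak u(r,s)$ and $\mathfrak{so}(n,\C)$ force the Ricci tensor to be
parallel. The last two commute with a complex structure which is unique up to sign. It is
skew-adjoint for $\mathfrak u(r,s)$ and self-adjoint for $\mathfrak{so}(n,\C)$.

This complex structure is globally defined on the finite cover $M'$ which corresponds to the
kernel of $\pi_1(M)\to H_1(M;\Z/2)$. Every diffeomorphism of $M$ lifts to $M'$, and the deck
transformations are conformal. So a $\Conf(M',g)$-invariant metric in the conformal class
descends to a $\Conf(M,g)$-invariant one. By Theorems \ref{thm:kahler} and
\ref{thm:selfadjoint}, such a metric exists unless $M'$ is a conformally flat K\"ahler surface as
in \S\ref{sec:four}.

In that case $g$ is scalar-flat by Proposition~\ref{prop:section}, so $\Ric$ is a Codazzi tensor.
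Since it is also hermitian, $\nabla_i\Ric_{j\bar k}=\nabla_{\bar k}\Ric_{ij}=0$. Thus $\Ric$ is
parallel, contrary to the assumption. Theorem~\ref{thm:holonomy} is proved.

\appendix

\section{Totally real submanifolds with unbounded symmetry groups}

A submanifold of a complex manifold is \emph{totally real} if its tangent spaces contain no
complex line. The proof below uses rescaling, in the spirit of Benz\'ecri's work on convex
domains \cite{Benzecri}.

\begin{prop}\label{prop:totallyreal}
Let $P\subset\C P^m$, $m\geq1$, be a closed connected smooth totally real submanifold of real
dimension $m$. Suppose that $P$ is invariant under a subgroup of $\mathrm{PGL}(m+1,\C)$ which is
not relatively compact. Then $P$ is projectively equivalent to $\R P^m$.
\end{prop}

\begin{proof}
We first lift $P$ to a real cone. Let $\hat P$ be the preimage of $P$ in $\C^{m+1}\setminus\{0\}$.
For $v\in\hat P$, choose $u_1,\dots,u_m\in T_v\hat P$ which project to a basis of $T_{[v]}P$. The
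number $\det(v,u_1,\dots,u_m)$ is non-zero, since $P$ is totally real. Up to a real factor it does
not depend on the choice of the $u_i$. Replacing $v$ by $e^{i\theta}v$ multiplies it by
$e^{i(m+1)\theta}$. Put
$$
C=\{v\in\hat P:\ \det(v,u_1,\dots,u_m)\in\R\}.
$$
This is a smooth submanifold of dimension $m+1$, closed in $\C^{m+1}\setminus\{0\}$, which
projects onto $P$. Each tangent space $T_vC$ is a real form of $\C^{m+1}$. The set $C$ is
invariant under non-zero real scalars and under all elements of $\mathrm{SL}(m+1,\C)$ which
preserve $P$.

By assumption there are such elements $A_k$ with $\|A_k\|\to\infty$. The maps $B_k=A_k/\|A_k\|$
preserve $C$. We may assume that they converge to a singular map $B\ne0$. Let $E$ be the image of
$B$, and $e=\dim_\C E$, so that $1\le e\le m$.

\emph{Step 1. For every $z\in C\setminus E$ there is a real subspace $L\subset E$ which spans $E$
over $\C$ and satisfies $z+L\subset C$.}

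Write $B_k^{-1}z=w_k/\varepsilon_k$ with $|w_k|=1$ and $\varepsilon_k>0$. Passing to a subsequence,
we may assume that $w_k\to w\in C$ and $\varepsilon_k\to\varepsilon$. Then $Bw=\varepsilon z$, and
$\varepsilon=0$ because $z\notin E$. Given $u\in T_wC$, we can use a chart of $C$ at $w$ to find
points of $C$ of the form $w_k+\varepsilon_ku+o(\varepsilon_k)$. Their images under
$\varepsilon_k^{-1}B_k$ lie in $C$ and converge to $z+Bu\ne0$. So we can take $L=B(T_wC)$.

For $v\in L\setminus\{0\}$ and real $t\ne0$, we have $v+tz=t(z+v/t)\in C$. Letting $t\to0$, we get
\begin{equation}\label{eq:tangent}
v\in C\quad\text{and}\quad z\in T_vC.
\end{equation}

\emph{Step 2. Only countably many subspaces $L$ occur in Step 1.}

Let $v\in L\setminus\{0\}$. The space $T_vC\cap E$ is totally real in $E$, so its dimension is at
most $e$. It contains $L$, which spans $E$. Hence $T_vC\cap E=L$ and $\dim_\R L=e$. The projection
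$C\to\C^{m+1}/E$ therefore has rank $m+1-e$ at $v$. Near $v$, its zero set $C\cap E$ is contained
in a submanifold of dimension $e$, and so coincides with $L$. Thus the sets $L\setminus\{0\}$ are
open in $C\cap E$, and any two of them are equal or disjoint. There can only be countably many.

\emph{Step 3.} Choose one non-zero vector $v$ in each $L$. By \eqref{eq:tangent}, the corresponding
countable family of real $(m+1)$-planes $T_vC$ covers $C\setminus E$. The set $C\setminus E$ is open
and dense in $C$, since no tangent space of $C$ lies in $E$. By Baire's theorem, $C$ locally
coincides with one of these planes on a dense open subset. So the Euclidean second fundamental
form of $C$ vanishes identically. Each component of the cone $C$ is then a real form of
$\C^{m+1}$ with the origin removed, and $P$ is its projectivisation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces},
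2nd ed., Springer, 2004.

\bibitem{Benzecri} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement
projectives}, Bull. Soc. Math. France \textbf{88} (1960).

\bibitem{Berger} M. Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a
connexion affine et des vari\'et\'es riemanniennes}, Bull. Soc. Math. France \textbf{83} (1955).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BCEG} T. Branson, A. \v Cap, M. Eastwood, A. R. Gover, \emph{Prolongations of geometric
overdetermined systems}, Internat. J. Math. \textbf{17} (2006).

\bibitem{Bryant} R. L. Bryant, \emph{Classical, exceptional, and exotic holonomies: a status
report}, S\'emin. Congr. \textbf{1}, Soc. Math. France, 1996.

\bibitem{Candel} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm.
Sup. \textbf{26} (1993).

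\bibitem{Connes} A. Connes, \emph{A survey of foliations and operator algebras}, Proc. Sympos.
Pure Math. \textbf{38}, Part 1, Amer. Math. Soc., 1982.

\bibitem{DAG} G. D'Ambra, M. Gromov, \emph{Lectures on transformation groups: geometry and
dynamics}, Surveys in Differential Geometry \textbf{1} (1991).

\bibitem{DT} A. Derdzinski, I. Terek, \emph{Killing fields on compact pseudo-K\"ahler manifolds},
J. Geom. Anal. \textbf{34} (2024).

\bibitem{Ferrand} J. Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des
vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. \textbf{39} (1971).

\bibitem{Frances} C. Frances, \emph{About pseudo-Riemannian Lichnerowicz conjecture}, Transform.
Groups \textbf{20} (2015).

\bibitem{FM} C. Frances, K. Melnick, \emph{The Lorentzian Lichnerowicz conjecture for
real-analytic, three-dimensional manifolds}, J. Reine Angew. Math. \textbf{803} (2023).

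\bibitem{GS} A. R. Gover, J. \v Silhan, \emph{The conformal Killing equation on forms:
prolongations and applications}, Differential Geom. Appl. \textbf{26} (2008).

\bibitem{Kamada} H. Kamada, \emph{Compact scalar-flat indefinite K\"ahler surfaces with
Hamiltonian $S^1$-symmetry}, Comm. Math. Phys. \textbf{254} (2005).

\bibitem{KM} V. Kiosak, V. S. Matveev, \emph{There are no conformal Einstein rescalings of
complete pseudo-Riemannian Einstein metrics}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009).

\bibitem{KrMr} P. B. Kronheimer, T. S. Mrowka, \emph{The genus of embedded surfaces in the
projective plane}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{LaMc} F. Lalonde, D. McDuff, \emph{The classification of ruled symplectic
$4$-manifolds}, Math. Res. Lett. \textbf{3} (1996).

\bibitem{LM} C. LeBrun, L. J. Mason, \emph{Nonlinear gravitons, null geodesics, and holomorphic
disks}, Duke Math. J. \textbf{136} (2007).

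\bibitem{LL} T. J. Li, A. Liu, \emph{Symplectic structure on ruled surfaces and a generalized
adjunction formula}, Math. Res. Lett. \textbf{2} (1995).

\bibitem{Lich} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, 1958.

\bibitem{MMP} F. Madani, A. Moroianu, M. Pilca, \emph{Conformally related K\"ahler metrics and
the holonomy of lcK manifolds}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem{Matveev} V. S. Matveev, \emph{Proof of the projective Lichnerowicz--Obata conjecture},
J. Differential Geom. \textbf{75} (2007).

\bibitem{MP} K. Melnick, V. Pecastaing, \emph{The conformal group of a compact simply connected
Lorentzian manifold}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem{MoPi} A. Moroianu, M. Pilca, \emph{Conformal vector fields on lcK manifolds}, Math. Res.
Lett. \textbf{30} (2023).

\bibitem{Obata62} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric
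with a sphere}, J. Math. Soc. Japan \textbf{14} (1962).

\bibitem{Obata71} M. Obata, \emph{The conjectures on conformal transformations of Riemannian
manifolds}, J. Differential Geom. \textbf{6} (1971).

\bibitem{Petean} J. Petean, \emph{Indefinite K\"ahler--Einstein metrics on compact complex
surfaces}, Comm. Math. Phys. \textbf{189} (1997).

\bibitem{Pontecorvo} M. Pontecorvo, \emph{On twistor spaces of anti-self-dual Hermitian
surfaces}, Trans. Amer. Math. Soc. \textbf{331} (1992).

\bibitem{TM} Y. Tashiro, K. Miyashita, \emph{Conformal transformations in complete product
Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967).

\bibitem{Taubes} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math.
Res. Lett. \textbf{1} (1994).

\bibitem{Zeghib} A. Zeghib, \emph{On discrete projective transformation groups of Riemannian
manifolds}, Adv. Math. \textbf{297} (2016).

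\end{thebibliography}

\end{document}
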